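\documentclass[conference]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,bm}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\pI}{\mathrm{I}}
\newcommand{\pII}{\mathrm{II}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{How Large Can the Compton Phase\\ of an Atomic Gravimeter Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Atomic gravimeters measure the free fall of atoms with respect to laser beams. Wolf \textit{et al.} [arXiv:1106.3412] argued that they do not test the gravitational redshift at the Compton frequency, because the proper-time difference between their two paths vanishes when the Lagrangian is quadratic. The cancellation fails in general fields, as the gravitational Aharonov-Bohm effect shows. In the present paper we determine the largest possible failure. For any Newtonian source of density at most $\rho_0$, whatever its mass, shape and motion, the Compton phase of a gravimeter is at most $C\,(G\rho_0m/\hbar)\int d^2\,\ud t$, where $m$ is the atomic mass and $d$ the separation of the paths. The best constant is an elliptic integral, $C\simeq2.993$, and we give the extremal source explicitly. The same constant is the optimum for force-free redshift experiments, for which the best two-sphere design gives $1.17$. We also bound all wave-packet corrections non-perturbatively. We conclude that no arrangement of terrestrial matter could raise the Compton phase of the gravimeter at the centre of the debate above a twentieth of its measurement uncertainty.
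\end{abstract}

\section{Introduction}\label{I}

The gravitational redshift relates the rates of two clocks to the difference of potential between them, and its measurement probes one part of the Einstein equivalence principle \cite{Will}. Since the early experiments on the ground \cite{Pound} and on a rocket \cite{Vessot}, it has been verified to a few parts in $10^5$ with satellite clocks \cite{Delva} and resolved across a millimetre with an optical clock \cite{Bothwell}.

Atom interferometers measure the acceleration of gravity \cite{Peters} and test the universality of free fall (UFF) \cite{Asenbaum20}. M\"uller, Peters and Chu \cite{Mueller} proposed to regard the atom as a clock running at the Compton frequency $\omega_\mathrm{C}=mc^2/\hbar$, and the gravimeter as a redshift test with precision $7\times10^{-9}$. Wolf \textit{et al.} \cite{Wolf,WolfCQG} objected that the difference of Compton phases between the two paths is zero, so that the instrument tests the UFF. Their proof holds for Lagrangians at most quadratic in position and velocity. They stressed that the phase formula itself \cite{Storey} was known only in that case, and gave an estimate of the effect of higher gradients in \cite{WolfCQG}.

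For uniform fields the argument has since been extended to general pulse sequences \cite{Loriani,DiPumpo,Asenbaum24}. Outside the quadratic class, however, the cancellation is false. Hohensee \textit{et al.} \cite{Hohensee} proposed holding the paths at two equilibrium points of the field of a pair of spheres of density $\rho_0$. For points a distance $d$ apart, the best such pair gives a force-free potential difference $1.17\,G\rho_0d^2$. Overstreet \textit{et al.} \cite{Overstreet21} obtained the extra phase for a general potential (see also \cite{Bertoldi}), and this gravitational Aharonov-Bohm effect has been observed \cite{Overstreet22}. These works give the effect once the source is specified. They do not say how large it can be, and hence whether the conclusion of \cite{Wolf} depends on the matter surrounding the apparatus.

Here we answer this question, assuming only an upper bound on the density. The method of maximizing a linear functional over bounded densities is classical \cite{LiebLoss}. It underlies the solid of greatest attraction \cite{McDonald}, the ideal bodies of geophysics \cite{Parker} and sharp estimates of potentials \cite{Tkachev}. A bound in a similar spirit exists for gravitationally induced entanglement \cite{Tang}, and the existence of some finite constant in our inequality can be anticipated from the regularity theory of potentials \cite{Stein}. To our knowledge the sharp bound, the extremal source, the exact range of the redshift at given accelerations, and the quantum error estimate are new.

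\section{The Compton phase in arbitrary Newtonian fields}\label{II}

\subsection{Comparison with clock experiments}\label{setup}

We use an inertial frame and, as in \cite{Wolf}, neglect post-Newtonian corrections. The Lagrangian is
\begin{equation}\label{L}
L=-mc^2\frac{\ud\tau}{\ud t}=-mc^2+\frac12m\dot{\bm x}^2-mU(\bm x,t)\,,
\end{equation}
with the potential
\begin{equation}\label{U}
U(\bm x,t)=Q(\bm x,t)-G\int\frac{\rho(\bm x',t)}{|\bm x-\bm x'|}\,\ud^3x'\,.
\end{equation}
Here $Q$ is any polynomial of degree at most two in $\bm x$, with coefficients continuous in time. We call the density \textit{admissible} if it has bounded support, depends continuously on time in the $L^1$ norm, and satisfies
\begin{equation}\label{rho}
0\le\rho\le\rho_0\,.
\end{equation}
Its total mass, its shape and its distance from the atoms are arbitrary. Both $U$ and $\bm\nabla U$ are then continuous. The quadratic case is $\rho=0$.

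The two paths $\bm x_a(t)$, $a=\pI,\pII$, start from the same event. Instantaneous laser pulses at times $t_j$ give path $a$ the momenta $\hbar\bm k_{a,j}$, and the atom falls freely in between. We put
\begin{equation}
\bar{\bm x}=\tfrac12(\bm x_\pI+\bm x_\pII)\,,\quad\bm d=\bm x_\pI-\bm x_\pII\,,\quad d=|\bm d|\,,
\end{equation}
and likewise $\bar{\bm k}_j=\frac12(\bm k_{\pI,j}+\bm k_{\pII,j})$ and $\Delta\bm k_j=\bm k_{\pI,j}-\bm k_{\pII,j}$. Internal energies are taken to contribute only position-independent phases, which we collect with the laser offsets in a constant $\varphi_0$.

The semiclassical phase shift, which we shall justify in Section~\ref{quantum}, is $\Delta\varphi=\Delta\varphi_S+\Delta\varphi_\ell$, where
\begin{align}
\Delta\varphi_S&=\frac1\hbar\bigl[S_\pI-S_\pII-m\,\dot{\bar{\bm x}}\cdot\bm d\,\bigr]_{t_f}\,,\label{phiS}\\
\Delta\varphi_\ell&=\varphi_0+\sum_j\bigl[\Delta\bm k_j\cdot\bar{\bm x}(t_j)+\bar{\bm k}_j\cdot\bm d(t_j)\bigr]\,.\label{phil}
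\end{align}
The $S_a$ are the actions, and $t_f$ is just after the last pulse. For closed paths $\Delta\varphi_S=-\omega_\mathrm{C}(\tau_\pI-\tau_\pII)$. This is the Compton phase, that is, the difference which two clocks of frequency $\omega_\mathrm{C}$ would accumulate along the paths.

We first recall the decomposition of \cite{Overstreet21}. Write $U_a$ and $\bm g_a=-\bm\nabla U(\bm x_a,t)$ for the potential and the acceleration on path $a$, and define
\begin{equation}\label{E}
\mathcal E=-(U_\pI-U_\pII)-\tfrac12\,\bm d\cdot(\bm g_\pI+\bm g_\pII)\,.
\end{equation}
The kinetic energies differ by $m\dot{\bar{\bm x}}\cdot\dot{\bm d}$, so the equations of motion give
\begin{equation}
L_\pI-L_\pII=\frac{\ud}{\ud t}\bigl(m\dot{\bar{\bm x}}\cdot\bm d\bigr)+m\mathcal E-\sum_j\hbar\bar{\bm k}_j\cdot\bm d\;\delta(t-t_j)\,.
\end{equation}
Integrating, we obtain
\begin{align}
\Delta\varphi_S&=\Delta\varphi_G-\sum_j\bar{\bm k}_j\cdot\bm d(t_j)\,,\quad\Delta\varphi_G\equiv\frac m\hbar\int\mathcal E\,\ud t\,,\label{split}\\
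\Delta\varphi&=\Delta\varphi_G+\Delta\varphi_\mathrm{tr}\,,\quad\Delta\varphi_\mathrm{tr}\equiv\varphi_0+\sum_j\Delta\bm k_j\cdot\bar{\bm x}(t_j)\,.\label{total}
\end{align}
The term $\Delta\varphi_\mathrm{tr}$ is a reading of the trajectories with the lasers as rulers \cite{Antoine}, and contains the usual signal $kgT^2$. The recoil sum in \eqref{split} cancels from the total phase. In a closed three-pulse gravimeter it is itself zero, because $\bm d=0$ at the outer pulses and the two kicks of the middle pulse are opposite. There $\Delta\varphi_G$ is the entire Compton phase.

Our main result is the following. \textit{For every admissible source and every pulse sequence,}
\begin{equation}\label{main}
|\Delta\varphi_G|\le C\,\frac{G\rho_0\,m}{\hbar}\int d(t)^2\,\ud t\,,
\end{equation}
\textit{where}
\begin{equation}\label{C}
C=4\pi\int_0^1\frac{(15+s^2)\sqrt{3+s^2}}{(5-s^2)^{5/2}}\,\ud s-\frac{3\pi}2\simeq2.993\,.
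\end{equation}
\textit{The constant cannot be lowered, even for the three-pulse gravimeter.} We prove the inequality in Section~\ref{bound} and its optimality in Section~\ref{extremal}.

The result applies equally to real clocks. If two clocks separate, fall freely and meet again, their proper times differ by at most $CG\rho_0c^{-2}\int d^2\,\ud t$.

\subsection{Analysis for sources of bounded density}\label{bound}

Fix a time at which $d>0$, and let $u$ be the abscissa along $\bm d$ measured from $\bar{\bm x}$. The quantity $\mathcal E$ is the error of the trapezoidal rule for the integral of the acceleration between the paths. Where $U$ is smooth, integration by parts gives
\begin{equation}\label{trap}
\mathcal E=\frac12\int_{-d/2}^{d/2}\Bigl(\frac{d^2}4-u^2\Bigr)\,\partial_u^3U\,\ud u\,.
\end{equation}
In particular $Q$ never contributes, which is the cancellation of \cite{Wolf}.

We shall need three elementary estimates. The $n$-th derivative of $1/r$ along a unit vector $\bm e$ is $n!\,P_n(\cos\theta)/r^{n+1}$, where $P_n$ is a Legendre polynomial and $\theta$ is the angle between $\bm e$ and the direction of the source point. For $n=1,2,3$, the positive and negative parts of $P_n$ have equal integrals over $[-1,1]$, namely $1/2$, $2/(3\sqrt3)$ and $13/40$. The potential $W$ of any admissible matter lying at distances between $b_1$ and $b_2$ from a point therefore satisfies, at that point,
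\begin{align}
|\partial_eW|&\le\pi\,G\rho_0\,b_2\,,\label{d1}\\
|\partial_e^2W|&\le\kappa\,G\rho_0\ln(b_2/b_1)\,,\qquad\kappa=\frac{8\pi}{3\sqrt3}\,,\label{d2}\\
|\partial_e^3W|&\le\frac{39\pi}{10}\,\frac{G\rho_0}{b_1}\,.\label{d3}
\end{align}
Each has the correct growth as $b_2\to\infty$ or $b_1\to0$. The density alone thus bounds neither the force nor any of these gradients, and \eqref{main} cannot come from a Taylor expansion.

If no matter lies within a distance $b$ of the segment joining the paths, \eqref{trap} and \eqref{d3} give
\begin{equation}\label{clear}
|\mathcal E|\le\frac{13\pi}{40}\,G\rho_0\,\frac{d^3}b\,.
\end{equation}
This constant is optimal as $d/b\to0$, as one sees by filling the directions in which $P_3$ has one sign.

In general we insert \eqref{U} into \eqref{E}. With $r_a=|\bm x_a-\bm x'|$ we find $\mathcal E=G\int\rho K\,\ud^3x'$, where
\begin{equation}\label{K}
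K=\frac1{r_\pI}-\frac1{r_\pII}-\frac{r_\pII^2-r_\pI^2-d^2}{4r_\pI^3}-\frac{r_\pII^2-r_\pI^2+d^2}{4r_\pII^3}\,.
\end{equation}
We introduce the prolate spheroidal coordinates
\begin{equation}
\xi=\frac{r_\pI+r_\pII}d\ge1\,,\qquad\eta=\frac{r_\pII-r_\pI}d\in[-1,1]\,,
\end{equation}
whose volume element, integrated over the azimuth, is $\frac\pi4d^3(\xi^2-\eta^2)\,\ud\xi\,\ud\eta$. The kernel becomes
\begin{equation}\label{KN}
K=\frac{4\eta N}{d\,(\xi^2-\eta^2)^3}\,,\quad N=\eta^2(1+\eta^2)+(3-5\eta^2)\xi^2\,.
\end{equation}
It is $O(r_a^{-2})$ near each path, and $O(r^{-4})$ at infinity since the monopole, dipole and quadrupole terms all cancel. Hence $K$ is integrable over all space, which is why the total mass drops out.

Since $K$ is odd in $\eta$, its positive and negative parts have the same integral. By \eqref{rho},
\begin{equation}\label{Ebound}
|\mathcal E|\le G\rho_0\int_{K>0}K\,\ud^3x'=C\,G\rho_0\,d^2\,,
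\end{equation}
with
\begin{equation}\label{Cdouble}
C=\pi\int_0^1\ud\eta\int_1^\infty\ud\xi\,\frac{\eta\,|N|}{(\xi^2-\eta^2)^2}\,.
\end{equation}
Integration over time gives \eqref{main}, and it remains to evaluate \eqref{Cdouble}.

Differentiation shows that
\begin{align}
F(\xi,\eta)&\equiv\int_\xi^\infty\frac{\eta\,N(\xi',\eta)\,\ud\xi'}{(\xi'^2-\eta^2)^2}\nonumber\\
&=(1-3\eta^2)\artanh\frac\eta\xi+\frac{2\xi\eta(1-\eta^2)}{\xi^2-\eta^2}\,.
\end{align}
An integration by parts, using the primitive $\eta-\eta^3$ of $1-3\eta^2$, gives $\int_0^1F(1,\eta)\,\ud\eta=1/2$. For $\eta^2\le3/5$ we have $N>0$. For $3/5<\eta^2<1$, $N$ changes sign once, from positive to negative, at $\xi_*^2=\eta^2(1+\eta^2)/(5\eta^2-3)$. This exceeds $1$, because $N(1,\eta)=(1-\eta^2)(3-\eta^2)>0$. Therefore
\begin{equation}\label{CJ}
C=\pi\Bigl(\frac12-2J\Bigr)\,,\qquad J=\int_{\sqrt{3/5}}^1F(\xi_*,\eta)\,\ud\eta\,.
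\end{equation}
On the nodal curve we use $s=\eta/\xi_*$, which increases from $0$ to $1$ and satisfies
\begin{equation}
\eta^2=\frac{3+s^2}{5-s^2}\,,\qquad\frac{1-\eta^2}{1-s^2}=\frac2{5-s^2}\,.
\end{equation}
Then $F(\xi_*,\eta)=(1-3\eta^2)\artanh s+4s/(5-s^2)$. We integrate both terms by parts. The first has no boundary term and the second has boundary term $1$, so that
\begin{align}
J&=1-\int_0^1\eta\left[\frac2{5-s^2}+\frac{4(5+s^2)}{(5-s^2)^2}\right]\ud s\nonumber\\
&=1-2\int_0^1\eta\,\frac{15+s^2}{(5-s^2)^2}\,\ud s\,.
\end{align}
Together with \eqref{CJ} this is \eqref{C}. The integrand in \eqref{C} has the expansion $\frac{3\sqrt{15}}{25}(1+\frac{11}{15}s^2+\frac{13}{45}s^4+\frac7{75}s^6+\dots)$, convergent for $s^2<3$. Termwise integration gives $0.61317$ for the integral, whence the value quoted.

\subsection{Analysis of the extremal sources}\label{extremal}

The bound \eqref{Ebound} is approached by filling the region $K>0$ with matter of density $\rho_0$. By \eqref{KN}, this region is obtained from the half-space $\eta>0$ by removing the bowl
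\begin{equation}\label{bowl}
\eta>0\,,\qquad(5\eta^2-3)\,\xi^2>\eta^2(1+\eta^2)\,,
\end{equation}
and adding its mirror image in the plane $\eta=0$. The bowl has its bottom at $\bm x_\pI$ and is asymptotic to the cone $\cos^2\theta=3/5$. The plain half-space gives $\pi/2$ in place of $C$. If the available mass is limited, the bathtub principle \cite{LiebLoss} shows that the best body is $K>\lambda$, with $\lambda>0$ fixed by the mass.

Such a body also deflects the atoms, and one may ask whether the bound improves when the forces are prescribed. It does not. \textit{Fix $Q$, two distinct points $\bm x_\pI,\bm x_\pII$, and any two vectors $\bm g_\pI,\bm g_\pII$. Among the admissible sources producing these accelerations at these points, the potential difference takes exactly the values}
\begin{equation}\label{range}
U_\pI-U_\pII=-\tfrac12\,\bm d\cdot(\bm g_\pI+\bm g_\pII)+\gamma\,G\rho_0d^2\,,\quad|\gamma|<C\,.
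\end{equation}
\textit{This remains true if the segment joining the points must be surrounded by vacuum.}

No other value is possible by \eqref{Ebound}. The inequality there is strict, because the regions $K>0$ and $K<0$ are open and unbounded while the source is bounded.

For the converse, take the origin at $\bar{\bm x}$ and let $B_R$ be the ball of radius $R>d$. We claim that admissible matter outside $B_R$ can produce any pair of accelerations at the two points. The attainable pairs form a convex subset of $\mathbb R^6$. If this subset were proper it would lie in a half-space, so that some non-zero linear form $\bm v_\pI\cdot\bm g_\pI+\bm v_\pII\cdot\bm g_\pII$ would be bounded above. This form equals $G\int\rho h\,\ud^3x'$, where at $\bm x'=r\bm n$
\begin{align}
h&=\sum_a\frac{\bm v_a\cdot(\bm x'-\bm x_a)}{r_a^3}\\
&=\sum_a\left[\frac{\bm v_a\cdot\bm n}{r^2}+\frac{3(\bm v_a\cdot\bm n)(\bm x_a\cdot\bm n)-\bm v_a\cdot\bm x_a}{r^3}\right]+O(r^{-4})\,.\nonumber
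\end{align}
If $\bm v_\pI+\bm v_\pII\ne0$, the $r^{-2}$ term is positive in an open cone. Otherwise that term vanishes, and the coefficient of $r^{-3}$ is $3(\bm v_\pI\cdot\bm n)(\bm d\cdot\bm n)-\bm v_\pI\cdot\bm d$. When $\bm n$ bisects the angle $\vartheta$ between $\bm v_\pI$ and $\bm d$, it equals $|\bm v_\pI|\,d\,(3+\cos\vartheta)/2>0$. In either case, filling a narrow cone out to larger and larger radii makes the form diverge, linearly or logarithmically. This contradiction proves the claim.

Now fill the part of $K>0$ inside $B_R$, leaving empty the $\epsilon$-neighbourhood $Z_\epsilon$ of the segment. Then add matter outside $B_R$ so as to obtain the required accelerations. Whatever this additional matter is,
\begin{equation}
\frac{\mathcal E}{G\rho_0}\ge Cd^2-\int_{Z_\epsilon}|K|\,\ud^3x'-\int_{|\bm x'|>R}|K|\,\ud^3x'\,.
\end{equation}
Both integrals tend to zero as $\epsilon\to0$ and $R\to\infty$. Starting from $K<0$ gives the opposite sign, and convex combinations of the densities give all intermediate values. This proves \eqref{range}.

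Setting $\bm g_\pI=\bm g_\pII=0$ solves the design problem for force-free redshift experiments at given density and separation. The supremum of the potential difference is $CG\rho_0d^2$, which is $2.56$ times the two-sphere optimum of \cite{Hohensee}. It is approached only by large sources, and the compensating masses may be considerable. The main body need not be very large: by \eqref{clear}, cutting it off at $R=5d/2$ still leaves $\mathcal E>2.48\,G\rho_0d^2$.

Finally we show that \eqref{main} is optimal for the gravimeter itself. Take $Q=gz$ and the usual closed paths, with pulses at $0$, $T$ and $2T$. By \eqref{range} there is a density $\rho_*$ which exerts no force at two points a unit distance apart on the vertical axis, centred on the origin, and has $\mathcal E/(G\rho_0d^2)$ as close to $C$ as we wish. Consider the moving source
\begin{equation}
\rho(\bm x,t)=\rho_*\!\left(\frac{\bm x-\bar{\bm x}(t)}{d(t)}\right).
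\end{equation}
Its total mass can be kept constant by storing the unused matter in a surrounding spherical shell, which has no field inside. By scaling, it exerts no force on either path at any time, and $\mathcal E/d^2$ is constant. The trajectories and the laser phase are exactly those of the uniform field, yet the Compton phase is arbitrarily close to the right side of \eqref{main}. With a static source and $Q=0$, the bound is approached by leaving the paths at rest at the two equilibrium points and making the transfers brief.

\subsection{Analysis in quantum mechanics}\label{quantum}

The formulas \eqref{phiS} and \eqref{phil} are exact only for quadratic potentials. We now control their error for every admissible source, again without assuming any bound on the gradients.

Let $\psi_a$ solve the Schr\"odinger equation with $H=\bm p^2/2m+mU$, and be multiplied by $e^{i\bm k_{a,j}\cdot\bm x}$ and a constant phase factor at each pulse. The common initial state is $e^{i\bm p_0\cdot(\bm x-\bm x_0)/\hbar}\phi_0(\bm x-\bm x_0)$, where $\bm x_0,\bm p_0$ are the initial data of the paths and $\phi_0$ is a normalized Schwartz function. The detection probability is $\frac12(1+\mathrm{Re}\,\chi)$, with $\chi=\langle\psi_\pII|\psi_\pI\rangle$ taken at $t_f$.

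Let $d_m>0$ be the largest separation of the paths. Let $\Gamma(t)$ be the Hessian at $\bar{\bm x}(t)$ of the sum of $Q$ and the potential of the matter farther than $2d_m$ from $\bar{\bm x}(t)$. We evolve $\phi_0$ into $\phi(\bm r,t)$ with the quadratic Hamiltonian $\bm p^2/2m+\frac12m\,\bm r\cdot\Gamma\bm r$, and define
\begin{align}
w(t)^2&=\Bigl\|\,r^2\Bigl(21+\frac52\Bigl|\ln\frac r{d_m}\Bigr|\Bigr)\phi(t)\Bigr\|_{L^2}\,,\\
\mathcal V&=\int e^{im\dot{\bm d}\cdot\bm r/\hbar}\,\phi^*\bigl(\bm r+\tfrac{\bm d}2\bigr)\,\phi\bigl(\bm r-\tfrac{\bm d}2\bigr)\,\ud^3r\,\Big|_{t_f}\,.
\end{align}
The length $w$ is the width of the packet, up to a numerical and a logarithmic factor. The visibility satisfies $|\mathcal V|\le1$. It is real if $\phi_0$ is even, and equals $1$ if the paths close in position and velocity. \textit{The exact signal obeys}
\begin{equation}\label{qerr}
\bigl|\chi-\mathcal Ve^{i\Delta\varphi}\bigr|\le\frac{2G\rho_0m}\hbar\int w^2\,\ud t\,,
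\end{equation}
\textit{and consequently, by \eqref{total} and \eqref{main},}
\begin{equation}\label{qmain}
\bigl|\chi-\mathcal Ve^{i\Delta\varphi_\mathrm{tr}}\bigr|\le\frac{G\rho_0m}\hbar\int\bigl(Cd^2+2w^2\bigr)\,\ud t\,.
\end{equation}

To prove this we use the standard wave-packet ansatz \cite{Hagedorn},
\begin{equation}
\tilde\psi_a=e^{i\theta_a}\,e^{i(S_a+m\dot{\bm x}_a\cdot\bm r)/\hbar}\,\phi(\bm r,t)\,,\qquad\bm r=\bm x-\bm x_a\,,
\end{equation}
where $\theta_a$ is the laser phase accumulated so far along path $a$. It transforms exactly as $\psi_a$ does at each pulse. Dropping the common rest-energy phase, substitution between pulses gives $(i\hbar\partial_t-H)\tilde\psi_a=-m\mathcal R_a\tilde\psi_a$, with
\begin{equation}
\mathcal R_a=U(\bm x_a+\bm r)-U_a+\bm r\cdot\bm g_a-\tfrac12\,\bm r\cdot\Gamma\bm r\,.
\end{equation}
By Duhamel's formula and unitarity,
\begin{equation}\label{duhamel}
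\|\psi_a-\tilde\psi_a\|\le\frac m\hbar\int\|\mathcal R_a\phi\|\,\ud t\,.
\end{equation}
The change of variable $\bm x=\bar{\bm x}+\bm r$ gives $\langle\tilde\psi_\pII|\tilde\psi_\pI\rangle=\mathcal Ve^{i\Delta\varphi}$. All four vectors are normalized, so the left side of \eqref{qerr} is at most the sum of \eqref{duhamel} over the two paths. It therefore suffices to show that
\begin{equation}\label{Rbound}
|\mathcal R_a|\le G\rho_0\,r^2\Bigl(21+\frac52\Bigl|\ln\frac r{d_m}\Bigr|\Bigr)\,.
\end{equation}

The polynomial $Q$ cancels from $\mathcal R_a$, so we set it to zero and use units in which $G\rho_0=1$. Let $\Gamma_a(b)$ be the Hessian at $\bm x_a$ of the potential of the matter farther than $b$ from $\bm x_a$. For a given $\bm r$, we split the matter at the distance $2r$ from $\bm x_a$. By \eqref{d1}, the inner part contributes to $U(\bm x_a+\bm r)-U_a+\bm r\cdot\bm g_a$ at most
\begin{equation}
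\pi\int_0^r\bigl[(2r+u)+2r\bigr]\,\ud u=\frac{9\pi}2\,r^2\,.
\end{equation}
The outer part is at least a distance $r$ from the segment $[\bm x_a,\bm x_a+\bm r]$. By Taylor's formula and \eqref{d3}, it contributes $\frac12\bm r\cdot\Gamma_a(2r)\bm r$ with an error at most $\frac{13\pi}{20}r^2$.

It remains to compare $\Gamma_a(2r)$ with $\Gamma$ in operator norm. The matter defining $\Gamma$ is at least $3d_m/2$ from the segment $[\bar{\bm x},\bm x_a]$, whose length is at most $d_m/2$. The bound \eqref{d3} also holds for mixed derivatives, since a symmetric trilinear form on a Euclidean space attains its norm on the diagonal \cite{Banach}. Moving the point of evaluation from $\bar{\bm x}$ to $\bm x_a$ thus changes the Hessian by at most $13\pi/10$. The result differs from $\Gamma_a(5d_m/2)$ only by matter at distances between $3d_m/2$ and $5d_m/2$ from $\bm x_a$. Using \eqref{d2} twice, we get
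\begin{equation}
\|\Gamma-\Gamma_a(2r)\|\le\frac{13\pi}{10}+\kappa\ln\frac53+\kappa\Bigl|\ln\frac{4r}{5d_m}\Bigr|\,.
\end{equation}
Collecting the terms gives
\begin{equation}
\frac{|\mathcal R_a|}{r^2}\le\frac{29\pi}5+\frac\kappa2\ln\frac{25}{12}+\frac\kappa2\Bigl|\ln\frac r{d_m}\Bigr|\,.
\end{equation}
Since $\kappa<5$ and the constant terms add up to less than $21$, this proves \eqref{Rbound}.

For a packet of width $\sigma\ll d_m$, the wave-packet term in \eqref{qmain} is smaller than the first by a factor of order $(\sigma/d_m)^2\ln(d_m/\sigma)$. For a statistical mixture of packets the estimate applies to each component, with its own classical paths.

\subsection{Analysis in the modified Lagrangian formalism}\label{modified}

In the modified Lagrangian formalism of \cite{Wolf}, the potential in \eqref{L} is multiplied by $1+\beta$, where the small parameter $\beta$ depends on the atom. All our estimates then hold with $\rho_0$ replaced by $(1+\beta)\rho_0$, and with $\Delta\varphi_S$ understood as the action difference. Moreover, if $\bm g$ is the acceleration field of that atom,
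\begin{equation}
\mathcal E=\int_{\bm x_\pII}^{\bm x_\pI}\bm g\cdot\ud\bm x-\tfrac12\,\bm d\cdot(\bm g_\pI+\bm g_\pII)\,.
\end{equation}
The residual Compton phase therefore involves the same parameter $\beta$ as free fall, and no independent one.

We now consider the application to experiments. In a three-pulse gravimeter with negligible relative acceleration of the paths, $d(t)$ is triangular with $d_m=\hbar kT/m$, and $\int d^2\,\ud t=\frac23d_m^2T$. Then \eqref{main} becomes
\begin{equation}\label{ratio}
\frac{|\Delta\varphi_S|}{kgT^2}\le\frac{2C}3\,\frac{G\rho_0\,d_m}g\,.
\end{equation}
We take for $\rho_0$ the density of osmium, $2.26\times10^4\,\mathrm{kg\,m^{-3}}$, which exceeds that of the Earth's core. A denser body of mass $M$ at a large distance $R$, such as the Sun, adds at most $GMd^3/(2R^4)$ to $|\mathcal E|$ by \eqref{trap}, which is negligible.

For parameters representative of \cite{Peters,Mueller}, namely caesium with $k=1.47\times10^7\,\mathrm{m^{-1}}$ and $T=0.16\,$s, we have $d_m\simeq1.13\,$mm and
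\begin{equation}\label{number}
|\Delta\varphi_S|\le1.3\times10^{-3}\,\mathrm{rad}\simeq3.5\times10^{-10}\,kgT^2\,.
\end{equation}
This is twenty times below the quoted uncertainty $7\times10^{-9}$. With $1\,$cm of vacuum around the paths, \eqref{clear} lowers the fraction to $1\times10^{-11}$. For Gaussian packets of width near $10\,\mu$m, the right side of \eqref{qerr} is a few times $10^{-5}$.

The bound also sets the scale of any future experiment. Suppose that one tests the coefficient of $\Delta\varphi_G$ by writing it as $1+\alpha$, with a phase uncertainty $\delta\varphi$. Then, for every admissible source and every pulse sequence,
\begin{equation}\label{alpha}
\delta\alpha\ge\frac{\hbar\,\delta\varphi}{C\,G\rho_0\,m\int d^2\,\ud t}\,.
\end{equation}
To reach $\delta\alpha=7\times10^{-9}$ in a three-pulse caesium interferometer with $T=1\,$s and $\delta\varphi=1\,$mrad, the paths would have to be nearly $5\,$m apart.

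These results hold at Newtonian order, for theories with a single Lagrangian of the above form. They do not restrict schemes which measure the redshift of an internal transition frequency \cite{Roura,Ufrecht,DiPumpo}. Nor do they restrict the recoil term in \eqref{split}, which can be large when separated paths are relaunched or supported.

We conclude that the argument of Wolf \textit{et al.} does not depend on the quadratic approximation. In an arbitrary Newtonian field, the signal of an atom interferometer is a reading of the free-fall trajectories, up to a remainder controlled by the density of the source and not by its mass or its gradients. The Compton part of that remainder is at most $C(G\rho_0m/\hbar)\int d^2\,\ud t$, and suitably shaped sources come arbitrarily close to this value. It is measurable with widely separated paths, but lies below the uncertainty of the millimetre-scale gravimeter for which a redshift test was claimed.

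\end{document}
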